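\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\II}{\mathbb I}
\newcommand{\Sph}{\mathbb S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Automatic sliceness for the slice Dirac operator over octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operators, octonions, stem functions, representation formula, Taylor series}
\subjclass[2020]{30G35, 17A35, 42C10}

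\begin{abstract}
Let $f$ be an octonionic function on an arbitrary open set, of class $C^1$ on each quaternionic subalgebra. We prove that the slice Dirac operator applied to $f$ is independent of the subalgebra if and only if $f$ is a slice function. No continuity across subalgebras is assumed. Consequently, the representation formula and the Cauchy formula hold for all functions in the kernel of the operator, without any hypothesis on stem functions. We characterize the open sets on which the representation formula holds globally. We also show that the Taylor and Laurent series of a Lipschitz function in the kernel converge uniformly on the closed ball or shell, and that on the unit ball no weaker modulus of continuity suffices. This answers a question of Jin, Ren and Sabadini.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this article is to show that the function theory of the slice Dirac operator over octonions follows from the differential equation alone. The octonions have a book structure
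$$\OO=\bigcup_{\II\in\mathcal N}\HH_\II,\qquad \HH_\II=\operatorname{span}_\R\{1,I,J,K\},$$
where $\mathcal N$ consists of the vectors $\II=(1,I,J,K)$ with $I,J$ orthogonal imaginary units and $K=IJ$. Each page $\HH_\II$ is a copy of the quaternions. In the coordinates $x_0+x_1I+x_2J+x_3K$ it carries the Dirac, or Cauchy--Fueter, operator
\begin{equation}\label{dirac}
D_\II=\frac{\partial}{\partial x_0}+I\frac{\partial}{\partial x_1}+J\frac{\partial}{\partial x_2}+K\frac{\partial}{\partial x_3}.
\end{equation}

Jin, Ren and Sabadini \cite{JRS} introduced this family of operators, adapting to quaternionic pages the slice technique of Gentili and Struppa \cite{GS}. Their slice Dirac-regular functions live on axially symmetric domains and satisfy two requirements. They solve $D_\II f=0$ on every page, and they are induced by an $O(3)$-stem function. The representation formula in \cite{JRS} is derived from the second requirement. It is then used to carry the Cauchy formula and the series expansions from one page to the others.

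Ghiloni \cite{Gh} proved that the second requirement amounts to the usual sliceness condition
\begin{equation}\label{slice}
f(x+yI)=A(x,y)+IB(x,y).
\end{equation}
He deduced real analyticity, and obtained integral formulas and expansions on eight-dimensional open sets. Dou, Ren, Zhu and Yang \cite{DRZY} extended the theory to arbitrary domains by imposing \eqref{slice} locally; see \cite{YD} for Clifford algebras. In all these works sliceness is part of the definition. The differential criteria for it in \cite[Lemma 13]{Gh} and \cite[Section 2]{DRZY} involve additional equations, and assume smoothness in all eight variables.

Our main result, Theorem \ref{main}, removes this hypothesis:

\medskip
\noindent\emph{Let $f$ be of class $C^1$ on each page of an open set in $\OO$. Then $D_\II f(q)$ is independent of the page through each non-real point $q$ if and only if $f$ is a slice function.}
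\medskip

\noindent In particular, every solution of the equations $D_\II f=0$ is a real analytic slice function, although it is not even assumed to be measurable. The results of \cite{JRS,Gh,DRZY} on regular functions therefore apply to all solutions. This has no counterpart for complex pages: off the real axis, a function may be chosen holomorphic on each half plane independently.

The proof takes place on the sphere of imaginary units. There the hypothesis is a weakened form of the twistor equation for spinors \cite{BFGK}, and pointwise it allows more than \eqref{slice} does. The extra solutions are excluded because the almost complex structure of the six-sphere admits no nonconstant local holomorphic functions, a classical fact (cf. \cite{Ca}). Baire's theorem and unique continuation then remove all regularity assumptions across pages.

Two further results complete the picture. First, it is shown in \cite{DRZY} that a local stem function need not be global. Building on the ideas of that paper, we give a necessary and sufficient condition on the open set for every solution to have a global stem function (Theorem \ref{domains}).

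Second, \cite[Remark 6.3]{JRS} asks whether the Taylor series of a slice Dirac-regular function of class $C^1$ on the closed unit ball converges uniformly on the whole ball. We prove that it does. A Lipschitz condition is enough, for any center and for Laurent series as well (Theorem \ref{series}). On the unit ball this condition is optimal (Theorem \ref{sharp}).

The paper is organized as follows. Section 2 contains the algebraic facts we need. In Section 3 we prove the main theorem. Section 4 treats the representation formula and its exact range of validity, and Section 5 the Cauchy formula. Section 6 is devoted to power series.

\section{The algebra of octonions}

We refer to \cite{Baez,Schafer} for the following facts. The norm of $\OO$ is multiplicative. Any two octonions lie in a common page $\HH_\II$. If $v$ is imaginary, then left and right multiplication by $v$ are skew-symmetric, and $v(va)=-|v|^2a$. In particular, left multiplications by orthogonal imaginary units anticommute. The automorphism group $G_2$ is a compact group of isometries, acting transitively on
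$$\Sph^6=\{I\in\OO: I^2=-1\}.$$
The set $\mathcal N$ is the connected manifold of orthonormal pairs in $\im\OO=\R^7$. If $\ell$ is a unit vector orthogonal to $\HH_\II$, then $\HH_\II^\perp=\ell\HH_\II$ and
\begin{equation}\label{CD}
a(\ell b)=\ell(\bar ab),\qquad a,b\in\HH_\II .
\end{equation}
Since $KJ=-I$ and $KI=J$, associativity in $\HH_\II$ and \eqref{CD} give the next lemma.

\begin{lemma}\label{signs}
Let $\II=(1,I,J,K)\in\mathcal N$. If $a\in\HH_\II$, then $K(Ja)=-Ia$. If $a\perp\HH_\II$, then $K(Ja)=Ia$ and $K(Ia)=-Ja$.
\end{lemma}

For $I\in\Sph^6$, put $\C_I=\R+\R I$ and $T_I=\C_I^\perp$. Then $T_I$ is the tangent space of $\Sph^6$ at $I$. Left multiplication by $I$ makes it a Hermitian space of complex dimension three. The complex line through a unit vector $J\in T_I$ is spanned over $\R$ by $J$ and $IJ$, and its orthogonal complement in $T_I$ is $\HH_{(1,I,J,IJ)}^\perp$.

\begin{lemma}\label{symbol}
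Let $\Lambda:T_I\to\OO$ be real linear, and suppose that
$$J\Lambda(J)+(IJ)\Lambda(IJ)=0,\qquad\forall\ J\in T_I.$$
Then $\Lambda$ takes values in $\C_I$, and $\Lambda(IJ)=-I\Lambda(J)$.
\end{lemma}

\begin{proof}
For $|J|=1$ and $K=IJ$, the hypothesis says that $\Lambda(K)=K(J\Lambda(J))$. Write $\Lambda=\lambda+M$, with $\lambda$ valued in $\C_I$ and $M$ valued in $T_I$. Let $\Pi_J$ be the orthogonal projection of $T_I$ onto the complex line through $J$. Lemma \ref{signs} gives
$$\lambda(IJ)=-I\lambda(J),\qquad M(IJ)=I\big(MJ-2\Pi_JMJ\big).$$
Split $M=M_++M_-$ into its complex linear and antilinear parts. The second identity becomes $M_-J=\Pi_JMJ$. Hence $M_-J$ is a complex multiple of $J$, and $\Pi_JM_+J=0$, for every $J$.

The Hermitian product of $M_+J$ and $J$ thus vanishes identically, so $M_+=0$ by polarization. Next take complex independent vectors $J_1,J_2$, and write $M_-J_k=c_kJ_k$. For every complex $\zeta$, the vector $c_1J_1+\bar\zeta c_2J_2$ is a multiple of $J_1+\zeta J_2$. So $\bar\zeta c_2=\zeta c_1$ for all $\zeta$, and $c_1=c_2=0$. Therefore $M=0$.
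\end{proof}

\section{Slice Dirac operator and stem functions}

Throughout, $\Omega\subset\OO$ is open, $\Omega_\II=\Omega\cap\HH_\II$, and $f_\II$ is the restriction of $f$ to $\Omega_\II$. We set
$$C^1_s(\Omega)=\{f:\Omega\to\OO\ :\ f_\II\in C^1(\Omega_\II)\ \text{for all }\II\in\mathcal N\}.$$
The operator \eqref{dirac} is invariant under orthogonal changes of the basis $I,J,K$, so it depends only on the page $\HH_\II$. For $f\in C^1_s(\Omega)$, we say that \emph{$Df$ is well defined} if, for each $q\in\Omega\setminus\R$, the value $D_\II f(q)$ is the same for all pages containing $q$.

A function $g$ on a subset of $\Sph^6$ is called \emph{left affine} if $g(I)=a+Ib$ with constants $a,b\in\OO$. Its values at two distinct points determine $a$ and $b$.

\begin{definition}[\cite{DRZY}]
A function $f:\Omega\to\OO$ is a \emph{slice function} if, for all $x\in\R$ and $y>0$, the map $I\mapsto f(x+yI)$ is left affine on each connected component of $\{I\in\Sph^6:x+yI\in\Omega\}$.
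\end{definition}

The set $\Omega$ is \emph{axially symmetric} if it is a union of spheres $x+y\Sph^6$, $y\ge0$. In that case the definition reduces to \eqref{slice}. By \cite[Theorem 1]{Gh}, it then says precisely that $f$ is induced by an $O(3)$-stem function in the sense of \cite{JRS}.

\begin{theorem}\label{main}
Let $\Omega\subset\OO$ be open and $f\in C^1_s(\Omega)$. Then $Df$ is well defined if and only if $f$ is a slice function.
\end{theorem}

Fix $x\in\R$ and $y>0$, and put $g(I)=f(x+yI)$. The pages through $q=x+yI$ are given by $\II=(1,I,J,IJ)$, with $J$ a unit vector in $T_I$, and
\begin{equation}\label{polar}
D_\II f(q)=(\partial_x+I\partial_y)f(x+yI)+\frac1y\Big(J\,dg_I(J)+(IJ)\,dg_I(IJ)\Big).
\end{equation}
Here $dg_I(J)$ is the derivative along the great circle in the direction $J$. The first term does not involve $J$. We are thus led to the condition
\begin{equation}\label{tw}
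J\,dg_I(J)+(IJ)\,dg_I(IJ)\quad\text{is independent of the unit vector }J\in T_I.
\end{equation}
It holds for $g(I)=a+Ib$, the common value being $-2b$. We first prove the converse for Lipschitz functions.

\begin{lemma}\label{lip}
Let $W\subset\Sph^6$ be an open spherical cap. If $g:W\to\OO$ is Lipschitz and satisfies \eqref{tw} almost everywhere, then $g$ is left affine.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to smooth functions.} Condition \eqref{tw} is linear, and it is preserved by $g\mapsto\sigma\circ g\circ\sigma^{-1}$ for $\sigma\in G_2$. Let $\chi_\varepsilon$ be a smooth approximate identity on $G_2$, and put
$$g_\varepsilon(I)=\int_{G_2}\chi_\varepsilon(\sigma)\,\sigma\big(g(\sigma^{-1}I)\big)\,d\sigma .$$
On any relatively compact subcap, and for small $\varepsilon$, this function is smooth, by transitivity. It satisfies \eqref{tw}, by differentiation under the integral, and it tends to $g$ uniformly. Left affine functions form a finite-dimensional space, so we may assume that $g$ is smooth.

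\emph{Step 2: the tangential part.} Denote the common value in \eqref{tw} by $-2b(I)$. Lemma \ref{symbol}, applied to $J\mapsto dg_I(J)-Jb(I)$, gives
\begin{equation}\label{dg}
dg_I(J)=Jb+\lambda(J),\qquad \lambda(J)\in\C_I,\quad\lambda(IJ)=-I\lambda(J).
\end{equation}
Write $g=\varphi+\psi I+X$, with $\varphi,\psi$ real and $X$ a tangent vector field. Let $\nabla$ be the Levi-Civita connection. Pairing \eqref{dg} with $J'\in T_I$, we get
\begin{equation}\label{ck}
\langle\nabla_JX,J'\rangle=(\re b-\psi)\langle J,J'\rangle+\langle J\im b,J'\rangle .
\end{equation}
The last term is skew in $J,J'$, so $X$ is a conformal Killing field. By the infinitesimal Liouville theorem (see \cite[Chapter 1]{Sch}, and use stereographic projection), every such field on a connected open subset of $\Sph^6$ has the form
$$X(I)=a-\langle a,I\rangle I+\Theta I,$$
with $a\in\im\OO$ and $\Theta$ a skew endomorphism of $\im\OO$.

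The skew part of \eqref{ck} now reads $\langle\Theta J,J'\rangle=\langle J\im b,J'\rangle$. Taking $|J|=1$ and $J'=IJ$ gives
$$\langle\Theta J,IJ\rangle=-\langle\im b,I\rangle=:\mu(I),$$
which is independent of $J$. Sum over an orthonormal basis of $T_I$, and note that $\langle\Theta I,I^2\rangle=0$. We obtain
$$6\mu(I)=\sum_{k=1}^7\langle\Theta e_k,Ie_k\rangle$$
for any fixed orthonormal basis $e_1,\dots,e_7$ of $\im\OO$. So $\mu(I)=-\langle c,I\rangle$ for a constant $c\in\im\OO$, that is,
$$\langle\Theta J-Jc,IJ\rangle=0 .$$
This holds on an open subset of $\mathcal N$, hence on all of $\mathcal N$ by analyticity. Every orthonormal pair $(J,J')$ in $\im\OO$ is of the form $(J,IJ)$, with $I=JJ'$. It follows that $\Theta J=\im(Jc)$ for all imaginary $J$. Thus $X$ is the tangential part of the left affine function $a+Ic$. Subtracting this function from $g$, we may assume that $X=0$.

\emph{Step 3: the remaining part.} Now $dg_I(J)=\psi J+d\varphi(J)+I\,d\psi(J)$. By \eqref{dg}, right multiplication by $b-\psi$ maps the six-dimensional space $T_I$ into $\C_I$. Hence $b=\psi$ and $\lambda=d\varphi+I\,d\psi$. The last identity in \eqref{dg} becomes
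$$d\psi(J)=d\varphi(IJ).$$
Differentiating covariantly, and writing $\top$ for the projection onto $T_I$, we find
$$\nabla^2\psi(J,J')=\nabla^2\varphi(J,IJ')+d\varphi\big((JJ')^\top\big).$$
Let $|J|=1$ and $J'\perp\HH_\II$, where $\II=(1,I,J,IJ)$. Then $JJ'=-J'J\in T_I$, and the symmetry of $\nabla^2\psi$ gives
$$\nabla^2\varphi(J,IJ')-\nabla^2\varphi(J',IJ)=-2\,d\varphi(JJ').$$
Replace $(J,J')$ by $(IJ,IJ')$. The left side is unchanged. The right side changes sign, because $(IJ)(IJ')=-JJ'$ by Lemma \ref{signs}. So $d\varphi$ vanishes on $J\HH_\II^\perp=\HH_\II^\perp$. As $J$ varies, these spaces cover $T_I$. Therefore $\varphi$ and $\psi$ are constant, and $g=\varphi+I\psi$ is left affine.
\end{proof}

To dispense with regularity across pages we use a lemma of Sierpi\'nski \cite{Si}. We recall its proof.

\begin{lemma}\label{sier}
Let $G$ be a separately continuous real function on an open box $Q\subset\R^d$. If $G\le0$ on a dense subset, then $G\le0$ on $Q$.
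\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Suppose that $G(t^0,s^0)>c>0$, where $t^0\in\R^{d-1}$. By the inductive hypothesis applied to $G(\cdot,s^0)-c$, there is a box on which $G(\cdot,s^0)>c$. This box is covered by the sets
$$E_k=\{t: G(t,s)\ge c\ \text{ for }|s-s^0|<1/k\}.$$
By Baire's theorem, some $E_k$ is dense in a box $Q'$. The inductive hypothesis applied to $c-G(\cdot,s)$ shows that $G\ge c$ on $Q'\times(s^0-1/k,s^0+1/k)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{sphere}
Let $W\subset\Sph^6$ be open and connected. Suppose that $g:W\to\OO$ is of class $C^1$ on each $W\cap\HH_\II$ and satisfies \eqref{tw} at every point. Then $g$ is left affine.
\end{proposition}

\begin{proof}
Let $U$ be the open set of points near which $g$ is left affine. It suffices to show that $U=W$. We use as charts the central projections of hemispheres onto tangent spaces. Straight lines in these charts are arcs of great circles, and each great circle lies in a page. So $g$ is of class $C^1$ on every line.

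\emph{Step 1: $U$ is dense.} Let $Q$ be a box relatively compact in a chart of $W$, with coordinate vectors $v_1,\dots,v_6$. It is covered by the sets
$$E_k=\{t\in Q:|g(t+sv_j)-g(t)|\le k|s|\ \text{ for }|s|\le1/k,\ 1\le j\le6\},$$
where $k$ runs over the large integers. Some $E_k$ is dense in a box $Q'\subset Q$, which we may take of diameter less than $1/k$. For fixed $s$ and $j$, apply Lemma \ref{sier} to
$$t\mapsto|g(t+sv_j)-g(t)|-k|s|.$$
This gives $Q'\subset E_k$, so $g$ is Lipschitz on $Q'$. By Rademacher's theorem and Lemma \ref{lip}, we have $Q'\subset U$.

\emph{Step 2: $U=W$.} By Step 1, each point of $W$ lies in an open cap $C\subset W$, smaller than a hemisphere, whose center $I_0$ belongs to $U$. Subtracting a left affine function, we may assume that $g=0$ near $I_0$. We show that $g=0$ on $C$.

Central projection identifies $C$ with a ball $\{|t|<r\}$ in the complex space $T_{I_0}$. For a unit vector $J\in T_{I_0}$, it identifies the set $C_J=C\cap\HH_{(1,I_0,J,I_0J)}$ with the disc $\{\zeta J:|\zeta|<r\}$. Let $\Delta$ run over a countable base of the punctured disc $0<|\zeta|<r$. The set of $J$ for which $\Delta J$ meets $U$ is open. It is also dense, since $(\zeta,J)\mapsto\zeta J$ is an open map for $\zeta\ne0$. By Baire's theorem, there is a dense set of $J$ for which $U\cap C_J$ is dense in $C_J$.

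Fix such a $J$, and let $w_1,w_2$ be a real analytic orthonormal tangent frame on $C_J$. Wherever $g(I)=a+Ib$ locally, we have $w_k\,dg(w_k)=-b$. So the equation
$$w_1\,dg(w_1)-w_2\,dg(w_2)=0$$
holds on $U\cap C_J$, and by continuity on all of $C_J$. This is a linear $8\times8$ system with real analytic coefficients. Its symbol at $(\eta_1,\eta_2)\ne0$ is left multiplication by $\eta_1w_1-\eta_2w_2$, which is invertible. Solutions of elliptic systems with analytic coefficients are real analytic \cite{MN}. Since $g$ vanishes near $I_0$, it vanishes on $C_J$.

Thus $g=0$ on a dense subset of $C$. Lemma \ref{sier}, applied to $|g|$, gives $g=0$ on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{polar}, $Df$ is well defined if and only if each function $g(I)=f(x+yI)$ satisfies \eqref{tw}. By Proposition \ref{sphere}, this happens if and only if each such $g$ is left affine on the components of its domain.
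\end{proof}

\begin{remark}
It is not enough to use a family of pages that merely covers $\OO$. Fix $I_0\in\Sph^6$, and let $f$ be the orthogonal projection onto $\C_{I_0}$. Then $D_\II f=0$ on every page containing $I_0$. But $f$ is not a slice function, since on $\Sph^6$ it is neither constant nor injective.
\end{remark}

\section{Representation formula}

\begin{definition}
A function $f\in C^1_s(\Omega)$ is \emph{slicewise Dirac-regular} if $D_\II f_\II=0$ on $\Omega_\II$ for all $\II\in\mathcal N$.
\end{definition}

Left multiplications by $I,J,K$ anticommute and square to $-1$, so $D_\II$ is a factor of the Laplacian of $\HH_\II$. Hence the restrictions $f_\II$ of such a function are harmonic, and in particular real analytic. We also note that if $f$ has the form \eqref{slice} with $A,B$ of class $C^1$, then \eqref{polar} becomes
\begin{equation}\label{vekua}
D_\II f(x+yI)=\Big(A_x-B_y-\frac{2B}{y}\Big)+I\,(A_y+B_x).
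\end{equation}

\begin{theorem}\label{regular}
Every slicewise Dirac-regular function $f$ on an open set $\Omega\subset\OO$ is a real analytic slice function. On each ball in $\Omega$ it has the form \eqref{slice} for $y>0$, with $A,B$ real analytic and
\begin{equation}\label{system}
A_x-B_y=2B/y,\qquad A_y+B_x=0 .
\end{equation}
If $\Omega$ is axially symmetric, the same holds on all of $\Omega$. In that case, for $q=x+yI\in\Omega$ and all $I'\in\Sph^6$,
\begin{equation}\label{rep}
f(x+yI')=\tfrac12\big(f(q)+f(\bar q)\big)-\tfrac12I'\Big(I\big(f(q)-f(\bar q)\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $f$ is a slice function. A ball meets each sphere $x+y\Sph^6$ in a connected set. This gives \eqref{slice} on balls, as well as on axially symmetric sets, and \eqref{rep} follows.

The rest is as in \cite{Gh,DRZY}. Near a non-real point, choose two nearby units $I\ne I'$. Then
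$$B=(I-I')^{-1}\big(f(x+yI)-f(x+yI')\big),\qquad A=f(x+yI)-IB .$$
These functions are real analytic, because $f$ is real analytic on each page. Hence so is $f$. The right side of \eqref{vekua} vanishes for more than one $I$, which gives \eqref{system}.

Near a real point, we have
$$A=\tfrac12\big(f(x+yI)+f(x-yI)\big),\qquad B=-\tfrac12I\big(f(x+yI)-f(x-yI)\big).$$
These expressions are real analytic in $(x,y)$, and respectively even and odd in $y$. So
$$f(q)=A_1(\re q,|\im q|^2)+(\im q)\,B_1(\re q,|\im q|^2)$$
with $A_1,B_1$ real analytic.
\end{proof}

By \cite[Proposition 4.2]{JRS}, slicewise Dirac-regular functions on axially symmetric domains are therefore exactly the slice Dirac-regular functions of \cite{JRS}. In particular, they satisfy the matrix representation formula of that paper. On arbitrary domains they are exactly the slice Fueter-regular functions of \cite{DRZY}. From now on we call them \emph{slice Dirac-regular}.

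\begin{example}\label{fueter}
We recall Fueter's construction \cite{Fu}. Let $h(x,y)$ be real and harmonic, and odd in $y$ near real points. Then $w=h/y$ is real analytic, even in $y$ near real points, and satisfies $w_{xx}+w_{yy}+2w_y/y=0$. So $(A,B)=(w_x,-w_y)$ solves \eqref{system}, and $f(x+yI)=w_x-Iw_y$ is slice Dirac-regular.
\end{example}

We now determine when the local stem functions $(A,B)$ glue together. Put
$$\pi(q)=\re q+i|\im q|,\qquad\Omega^*=\Omega\setminus\R,\qquad\widehat\Omega=\pi^{-1}(\pi(\Omega)).$$
Thus $\widehat\Omega$ is the smallest axially symmetric open set containing $\Omega$. Let $\sim$ be the smallest equivalence relation on $\Omega^*$ with the following property:
\begin{itemize}
\item[(P)] if $\gamma_1,\gamma_2:[0,1]\to\Omega^*$ are paths with $\pi\circ\gamma_1=\pi\circ\gamma_2$ and $\gamma_1(0)\sim\gamma_2(0)$, then $\gamma_1(1)\sim\gamma_2(1)$.
\end{itemize}
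It exists, because (P) is stable under intersections. Equivalent points have the same image under $\pi$. Taking $\gamma_2$ constant shows that points joined in $\Omega^*$ by a path in a fiber of $\pi$ are equivalent.

This relation is modeled on the CCL equivalence of \cite{DRZY}. It is proved there that CCL equivalent points have the same stem values, and that a suitable quotient is a Riemann domain. The implication (3)$\Rightarrow$(1) and the surface $Y$ below follow those ideas. What we add is the converse.

\begin{theorem}\label{domains}
For an open set $\Omega\subset\OO$, the following are equivalent.
\begin{enumerate}
\item Every slice Dirac-regular function on $\Omega$ extends to one on $\widehat\Omega$.
\item Every slice Dirac-regular function on $\Omega$ has the form \eqref{slice} on all of $\Omega^*$, with a single pair $(A,B)$.
\item Any two points of $\Omega^*$ with the same image under $\pi$ are equivalent.
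\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Theorem \ref{regular}.

(3)$\Rightarrow$(1). For $q\in\Omega^*$, let $F_q$ be the germ at $\pi(q)$ of the pair $(A,B)$ that represents $f$ near $q$. By uniqueness of analytic continuation, the relation ``$\pi(p)=\pi(q)$ and $F_p=F_q$'' has property (P). By (3), the germs therefore define one solution of \eqref{system} on $\pi(\Omega^*)$. Formula \eqref{slice} extends $f$ to $\widehat\Omega\setminus\R$, and the extension agrees with $f$ near the points of $\Omega\cap\R$. It is slice Dirac-regular by \eqref{vekua}.

(2)$\Rightarrow$(3). Let $Y$ be the disjoint union of $\Omega^*/\!\sim$, a second copy of this quotient, and $\Omega\cap\R$. Define $z:Y\to\C$ on these three parts as $\pi$, $\bar\pi$ and the inclusion. Let $\tau$ exchange the two copies and fix the real points.

A ball in $\Omega^*$ centered at $x_0+y_0I_0$, $y_0>0$, projects onto a disc. Over this disc, $x+iy\mapsto[x+yI_0]$ is a section of $z$. Its image contains the classes of all points of the ball, since the ball meets the fibers of $\pi$ in caps. Applying $\tau$ gives a section over the conjugate disc. In the same way, a ball in $\Omega$ with real center gives a $\tau$-invariant section over a disc with real center.

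If two of these sections agree at one point, they agree on the intersection of their discs. This is clear when both centers are real, and otherwise it follows from (P) applied to segments. Hence the sections are charts that make $Y$ a Hausdorff Riemann surface, possibly disconnected. The map $z$ is a local coordinate everywhere, so no component is compact. The involution $\tau$ is antiholomorphic.

Suppose that $\pi(p)=\pi(q)=z_0$, but $[p]\ne[q]$. On a noncompact Riemann surface, holomorphic functions take arbitrarily prescribed values on finite sets \cite[\S26]{Fo}. So there is a holomorphic $\Psi$ on $Y$ that equals $1$ at $[q]$ and vanishes at $[p]$, $\tau[p]$ and $\tau[q]$. Put
$$\Phi=(z-z_0)(z-\bar z_0)\Psi,\qquad h=\im\Phi-(\im\Phi)\circ\tau .$$
Then $h$ is harmonic and odd under $\tau$. It vanishes at $[p]$ and $[q]$, and its gradient vanishes at $[p]$ but not at $[q]$.

Apply Example \ref{fueter} in the charts of $Y$, evaluating $w_x$ and $w_y$ at the class of $x+yI$. This gives a slice Dirac-regular function on $\Omega$. Its pair $(A,B)$ at $z_0$ is zero when computed near $p$, and nonzero when computed near $q$. So (2) fails.
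\end{proof}

\begin{corollary}\label{convex}
Suppose that $\Omega\cap\{\re q=x\}$ is connected or empty for every $x\in\R$. Then every slice Dirac-regular function on $\Omega$ extends to $\widehat\Omega$. This applies to convex domains and to spherical shells with any center.
\end{corollary}

\begin{proof}
Let $p,q\in\Omega^*$ with $\pi(p)=\pi(q)$. Removing a point does not disconnect a domain in $\R^7$. So $p$ and $q$ are joined in $\Omega^*$ by a path with constant real part. If $[p]\ne[q]$, the image of this path in the Hausdorff space $Y$ contains an arc from $[p]$ to $[q]$. Along this arc $\im z$ is locally injective, hence strictly monotone. This contradicts $\pi(p)=\pi(q)$.
\end{proof}

\section{Cauchy integral formula}

Let $\Omega$ be bounded and axially symmetric. Fix $\II=(1,I,J,K)$ such that $\partial\Omega_\II$ is piecewise smooth, with exterior unit normal $\mathbf n$. Let $dS$ and $dm$ be the surface and volume elements in $\HH_\II$, and let
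$$V(q)=\frac1{2\pi^2}\frac{\bar q}{|q|^4}.$$
For $p=x+yI'$ with $y\ge0$, put $q=x+yI$ and $V_\pm=\frac12\big(V(\xi-q)\pm V(\xi-\bar q)\big)$. Define a real linear operator on $\OO$ by
$$\mathcal V(\xi,p)a=V_+a-I'\big(I(V_-a)\big).$$
This is a two-point version of the slice Cauchy kernel of \cite{JRS}. The Cauchy--Pompeiu formula is proved for slice functions in \cite[Theorem 5.4]{JRS} and \cite{Gh}. We can now describe exactly the functions for which it holds.

\begin{theorem}
Let $f\in C^1_s(\Omega)$, with $f_\II\in C^1(\overline{\Omega_\II})$. The formula
$$f(p)=\int_{\partial\Omega_\II}\mathcal V(\xi,p)\big(\mathbf n(\xi)f(\xi)\big)\,dS-\int_{\Omega_\II}\mathcal V(\xi,p)\big(D_\II f(\xi)\big)\,dm$$
holds for all $p\in\Omega$ if and only if $Df$ is well defined. In particular, if $f$ is annihilated by the Dirac operator of every page, then $f$ equals the boundary integral throughout $\Omega$.
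\end{theorem}

\begin{proof}
Write $f_\II=G_1+\ell G_2$, with $G_1,G_2$ valued in $\HH_\II$ and $\ell$ as in \eqref{CD}. Apply the quaternionic Cauchy--Pompeiu formula for $D_\II$ to $G_1$, and the one for the conjugate operator to $G_2$. By \eqref{CD}, this gives
$$f(q)=\int_{\partial\Omega_\II}V(\xi-q)(\mathbf nf)\,dS-\int_{\Omega_\II}V(\xi-q)(D_\II f)\,dm,\qquad q\in\Omega_\II .$$
This is the argument of \cite[Theorem 5.1]{JRS}, and it does not use sliceness. Thus the right side in the statement equals the right side of \eqref{rep}. Formula \eqref{rep} holds at all $p$ exactly when $f$ is a slice function, and Theorem \ref{main} concludes the proof.
\end{proof}

\section{Slice Dirac-regular power series}

Let $q_0\in\OO$ and $0<R_1<R_2<\infty$. Let $\mathbb A$ denote either the ball $\{|q-q_0|<R_2\}$ or the shell $\{R_1<|q-q_0|<R_2\}$, and let $f$ be slice Dirac-regular on $\mathbb A$. On each page through $q_0$ the function $f$ is harmonic. So it has an absolutely convergent expansion \cite[Chapters 5 and 10]{ABR}
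$$f(q_0+\rho u)=\sum_{n=0}^\infty\big(\rho^nY_n(u)+\rho^{-n-2}Z_n(u)\big),\qquad u\in\HH_\II,\ |u|=1.$$
Here $Y_n,Z_n$ are spherical harmonics of degree $n$ on $S^3$, and $Z_n=0$ in the case of the ball. We set
$$f_n(q_0+\rho u)=\rho^nY_n(u),\qquad f_{-n-2}(q_0+\rho u)=\rho^{-n-2}Z_n(u),\qquad f_{-1}=0.$$
A Laurent series in $\rho$ determines its coefficients, so these values do not depend on the page. Every octonion lies in a page through $q_0$. Hence each $f_n$ is defined on $\OO\setminus\{q_0\}$, and on $\OO$ if $n\ge0$.

The $f_n$ are the homogeneous terms of the Taylor and Laurent series in \cite[Section 6]{JRS}. For instance, on the ball,
$$f_n(q)=\sum_{|\alpha|=n}P_\alpha(q-q_0)\frac{\partial_\alpha f_\II(q_0)}{\alpha!},\qquad q,q_0\in\HH_\II,$$
where $P_\alpha$ are the Fueter polynomials of the page.

Let $S_N$ be the orthogonal projection onto the spherical harmonics of degree at most $N$ on $S^3$. Statements like the next lemma are classical on $SU(2)$; see \cite{Ma} for $C^1$ functions and \cite{GM} for H\"older classes. We include a proof because we need uniformity over a family.

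\begin{lemma}\label{laplace}
If $\mathcal K$ is a compact subset of the Sobolev space $W^{1,4}(S^3)$, then $\sup_{g\in\mathcal K}\|S_Ng-g\|_\infty\to0$.
\end{lemma}

\begin{proof}
The space $W^{1,4}(S^3)$ embeds in $C(S^3)$, and polynomials are dense in it. So it suffices to show that $\|S_Ng\|_\infty\le C\|g\|_{W^{1,4}}$ for smooth $g$, with $C$ independent of $N$.

Fix $\xi\in S^3$. Let $\theta$ be the distance from $\xi$, and let $m(\theta)$ be the mean of $g$ at that distance. The normalized measure $d\sigma$ has radial part $\frac2\pi\sin^2\theta\,d\theta$, and the reproducing kernel in degree $k-1$ is $k\sin k\theta/\sin\theta$. Put
$$d_N(\theta)=\frac12+\sum_{k=1}^{N+1}\cos k\theta=\frac{\sin(N+\frac32)\theta}{2\sin(\theta/2)}.$$
Integration by parts gives
$$S_Ng(\xi)=-\frac2\pi\int_0^\pi m\sin\theta\;d_N'\,d\theta=\frac2\pi\int_0^\pi(m'\sin\theta+m\cos\theta)\,d_N\,d\theta .$$
We have $|d_N\sin\theta|\le1$. Moreover, $2d_N\cos\theta=d_{N-1}+d_{N+1}$ has uniformly bounded primitives, because the partial sums of $\sum k^{-1}\sin k\theta$ are uniformly bounded. Integrating the second term by parts, we obtain
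$$|S_Ng(\xi)|\le C\|g\|_\infty+C\int_0^\pi|m'|\,d\theta\le C\|g\|_\infty+C\int_{S^3}\frac{|\nabla g|}{\sin^2\theta}\,d\sigma .$$
Since $\sin^{-2}\theta\in L^{4/3}(d\sigma)$, H\"older's inequality completes the proof.
\end{proof}

Convergence on eight-dimensional open sets goes back to \cite{Gh}. The point of the next theorem is its second part.

\begin{theorem}\label{series}
Let $f$ be slice Dirac-regular on $\mathbb A$.
\begin{enumerate}
\item The series $\sum_{n\ge0}f_n$ and $\sum_{n<0}f_n$ converge absolutely and locally uniformly on $|q-q_0|<R_2$ and on $|q-q_0|>R_1$, respectively. Their sum is $f$ on $\mathbb A$.
\item If $f$ is Lipschitz on $\mathbb A$, both series converge uniformly on $\overline{\mathbb A}$.
\end{enumerate}
In particular, the Taylor series of a slice Dirac-regular function of class $C^1$ on the closed unit ball of $\OO$ converges uniformly on that closed ball.
\end{theorem}

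\begin{proof}
(1) Take two spheres in $\mathbb A$ centered at $q_0$, of radii $\rho_1<\rho_2$. By Theorem \ref{regular}, $|f|$ is bounded on them by some $M$. The reproducing kernel in degree $n$ is bounded by $(n+1)^2$, so on every page through $q_0$
$$|\rho_j^nY_n+\rho_j^{-n-2}Z_n|\le(n+1)^2M,\qquad j=1,2.$$
Solving for $Y_n$ and $Z_n$ gives
$$|Y_n|\le C(n+1)^2\rho_2^{-n},\qquad|Z_n|\le C(n+1)^2\rho_1^{n+2},$$
with $C$ independent of $n$ and of the page. This proves (1).

(2) Extend $f$ continuously to $\overline{\mathbb A}$, and put
$$r_N=f-\sum_{n=-N-2}^Nf_n .$$
Let $R$ be the radius of a boundary sphere. On a page through $q_0$, the restriction of $r_N$ to this sphere is $g-S_Ng$, where $g(u)=f(q_0+Ru)$. We claim that $r_N\to0$ uniformly on the whole sphere $|q-q_0|=R$ of $\OO$.

Suppose first that $q_0$ is real. Then $f$ satisfies \eqref{rep}. Comparing powers of $\rho$ shows that each $f_n$ does too. So the supremum of $|r_N|$ on the sphere is at most twice its supremum on one fixed page. The claim follows from Lemma \ref{laplace}, applied to a single Lipschitz function.

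Now let $q_0=x_0+y_0I_0$ with $y_0>0$. The pages through $q_0$ are indexed by the unit vectors $J\in T_{I_0}$. The corresponding boundary functions are
$$g_J(\xi)=f\big(q_0+R(\xi_0+\xi_1I_0+\xi_2J+\xi_3I_0J)\big),\qquad\xi\in S^3,$$
and they are uniformly Lipschitz. By Corollary \ref{convex} and Theorem \ref{regular}, $f$ has a real analytic extension to $\widehat{\mathbb A}$. By continuity, it agrees with $f$ on $\overline{\mathbb A}\cap\widehat{\mathbb A}$.

Every boundary point $x+yI\notin\C_{I_0}$ belongs to $\widehat{\mathbb A}$. Indeed,
$$|x+yI'-q_0|^2=(x-x_0)^2+y^2+y_0^2-2yy_0\langle I',I_0\rangle$$
takes all values near $R^2$ as $I'$ varies near $I\ne\pm I_0$. Hence $\nabla g_J(\xi)$ is continuous in $J$ whenever $(\xi_2,\xi_3)\ne0$. By dominated convergence, $J\mapsto g_J$ is continuous into $W^{1,4}(S^3)$. Its range is therefore compact, and Lemma \ref{laplace} proves the claim.

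The maximum principle on the pages through $q_0$ now gives $r_N\to0$ uniformly on $\overline{\mathbb A}$. This settles the case of the ball. For the shell, fix $\rho\in(R_1,R_2)$. On $\rho\le|q-q_0|\le R_2$ the negative series converges uniformly by (1), and hence so does the other one. On $R_1\le|q-q_0|\le\rho$ the roles are exchanged.
\end{proof}

The negative part of the Laurent series is often forced to vanish.

\begin{proposition}
Let $\mathbb A$ be the shell. Every slice Dirac-regular function on $\mathbb A$ extends to the ball $|q-q_0|<R_2$ if and only if $R_1<|\im q_0|$.
\end{proposition}

\begin{proof}
Let $q_0=x_0+y_0I_0$ with $y_0>R_1$, and let $q=x+yI$ satisfy $y\ge0$ and $|q-q_0|\le R_1$. The connected set $x+y\Sph^6$ also contains $x-yI_0$, whose distance from $q_0$ exceeds $R_1$. So this set meets $\mathbb A$. Thus $\widehat{\mathbb A}$ contains the ball, and Corollary \ref{convex} applies.

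If $R_1\ge|\im q_0|$, then $V(q-\re q_0)$ is slice Dirac-regular on $\mathbb A$. Its singular point lies in the ball, so by analyticity it does not extend.
\end{proof}

We finish by showing that the Lipschitz condition cannot be relaxed. Divergent Fourier series of H\"older functions on $SU(2)$ are known \cite{GM}. Here the example must also be slice Dirac-regular, and the modulus of continuity is arbitrary.

\begin{theorem}\label{sharp}
Let $\omega:(0,2]\to(0,\infty)$ be nondecreasing, with $\omega(t)/t\to\infty$ as $t\to0$. There is a continuous function $f$ on the closed unit ball of $\OO$, slice Dirac-regular in the interior, such that
$$|f(p)-f(q)|\le\omega(|p-q|),\qquad p\ne q,$$
and the terms $f_n(1)$ of its Taylor series at the origin are unbounded. In particular, the series does not converge uniformly on the open ball.
\end{theorem}

\begin{proof}
For a real polynomial $\Phi$ and $q=x+yI$, set
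$$T\Phi(q)=\frac12\int_{-1}^1(1+s)\,\Phi'(x+syI)\,ds .$$
This is a polynomial in the coordinates of $q$. For $y>0$, integration by parts gives
\begin{equation}\label{parts}
T\Phi(q)=\frac1{yI}\Big(\Phi(q)-\frac12\int_{-1}^1\Phi(x+syI)\,ds\Big).
\end{equation}
Let $h$ be the imaginary part of a real primitive of $\Phi$, evaluated at $x+iy$, and let $w=h/y$. Then \eqref{parts} equals $w_x-Iw_y$. So $T\Phi$ is slice Dirac-regular by Example \ref{fueter}.

For $\Phi(\zeta)=\zeta^{n+1}/(n+1)$ we obtain the Appell polynomial $Q_n$ (cf. \cite{DDG}). It is homogeneous of degree $n$, with $|Q_n(q)|\le|q|^n$ and $Q_n(1)=1$. For $N\ge1$, take instead $\Phi(\zeta)=\zeta^{N+1}(1-\zeta^2)/(N+1)$, which gives
$$p_N:=T\Phi=Q_N-\frac{N+3}{N+1}\,Q_{N+2}.$$
Let $|q|=1$, and let $\zeta$ lie on the segment from $\bar q$ to $q$. Then
$$|1-\zeta^2|=|1-\zeta|\,|1+\zeta|\le|1-q|\,|1+q|=2y .$$
By \eqref{parts} and continuity, $|p_N|\le4/(N+1)$ on the unit sphere. For $|u|=1$ we also have
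$$p_N(\rho u)=\rho^Np_N(u)+\frac{N+3}{N+1}\,\rho^N(1-\rho^2)\,Q_{N+2}(u).$$
Hence $|p_N|\le C/N$ on the ball of radius $1+1/N$. By the interior gradient estimate for harmonic functions, the gradient of $p_N$ along any page is bounded on the closed unit ball by an absolute constant. Any two points lie in a common page. So there is an absolute constant $C_0$ with
$$|p_N(p)-p_N(q)|\le C_0\min\{|p-q|,\,1/N\},\qquad|p|,|q|\le1 .$$

Choose $t_j\in(0,2]$ such that $\omega(t)\ge j2^jt$ for $t\le t_j$. Then choose integers $N_j\ge j2^j$ with $N_{j+1}>N_j+2$ and $j/N_j\le2^{-j}\omega(t_j)$. With these choices,
$$j\min\{t,1/N_j\}\le2^{-j}\omega(t),\qquad0<t\le2 .$$
The series
$$f=\frac1{C_0}\sum_{j=1}^\infty j\,p_{N_j}$$
converges uniformly on the closed ball, and its sum has the required modulus of continuity. On each page it is a uniform limit of harmonic solutions of $D_\II f=0$, so $f$ is slice Dirac-regular. Its Taylor term of degree $N_j$ is $jQ_{N_j}/C_0$, which equals $j/C_0$ at $q=1$.
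\end{proof}

\begin{remark}
For a subadditive modulus of continuity $\omega$, the quotient $\omega(t)/t$ has a limit in $(0,\infty]$ as $t\to0$. Theorems \ref{series} and \ref{sharp} therefore give a complete answer on the unit ball. All slice Dirac-regular functions with modulus $O(\omega)$ have uniformly convergent Taylor series if and only if $\omega(t)=O(t)$. We do not claim that the Lipschitz condition is optimal for non-real centers.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABR} S. Axler, P. Bourdon and W. Ramey, \emph{Harmonic function theory}, 2nd ed., Springer, New York, 2001.

\bibitem{Baez} J. C. Baez, \emph{The octonions}, Bull. Amer. Math. Soc. \textbf{39} (2002), 145--205.

\bibitem{BFGK} H. Baum, T. Friedrich, R. Grunewald and I. Kath, \emph{Twistors and Killing spinors on Riemannian manifolds}, Teubner, Stuttgart, 1991.

\bibitem{Ca} E. Calabi, \emph{Construction and properties of some $6$-dimensional almost complex manifolds}, Trans. Amer. Math. Soc. \textbf{87} (1958), 407--438.

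\bibitem{DDG} A. De Martino, K. Diki and A. Guzm\'an Ad\'an, \emph{The Fueter-Sce mapping and the Clifford-Appell polynomials}, arXiv:2305.06998.

\bibitem{DRZY} X. Dou, G. Ren, Z. Zhu and T. Yang, \emph{Slice Fueter-regular functions on arbitrary domains in octonions}, arXiv:2605.09901.

\bibitem{Fo} O. Forster, \emph{Lectures on Riemann surfaces}, Springer, New York, 1981.

\bibitem{Fu} R. Fueter, \emph{Die Funktionentheorie der Differentialgleichungen $\Delta u=0$ und $\Delta\Delta u=0$ mit vier reellen Variablen}, Comment. Math. Helv. \textbf{7} (1934/35), 307--330.

\bibitem{GS} G. Gentili and D. C. Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. \textbf{216} (2007), 279--301.

\bibitem{Gh} R. Ghiloni, \emph{Slice Fueter-regular functions}, J. Geom. Anal. \textbf{31} (2021), 11988--12033; arXiv:1911.06037.

\bibitem{GM} D. Grow and D. Myers, \emph{Almost everywhere convergence of Fourier series on $SU(2)$: the case of H\"older continuous functions}, arXiv:2005.11245.

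\bibitem{JRS} M. Jin, G. Ren and I. Sabadini, \emph{Slice Dirac operator over octonions}, Israel J. Math. \textbf{240} (2020), 315--344; arXiv:1908.01383. Numbering refers to the arXiv version.

\bibitem{Ma} R. A. Mayer, \emph{Fourier series of differentiable functions on $SU(2)$}, Duke Math. J. \textbf{34} (1967), 549--554.

\bibitem{MN} C. B. Morrey and L. Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem{Schafer} R. D. Schafer, \emph{An introduction to nonassociative algebras}, Academic Press, New York, 1966.

\bibitem{Sch} M. Schottenloher, \emph{A mathematical introduction to conformal field theory}, 2nd ed., Lecture Notes in Physics 759, Springer, Berlin, 2008.

\bibitem{Si} W. Sierpi\'nski, \emph{Sur une propri\'et\'e de fonctions de deux variables r\'eelles, continues par rapport \`a chacune des variables}, Publ. Math. Univ. Belgrade \textbf{1} (1932), 125--128.

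\bibitem{YD} T. Yang and X. Dou, \emph{Growth theorems for slice Dirac-regular mappings over Clifford algebras}, arXiv:2602.04156.

\end{thebibliography}

\end{document}
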